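\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{On the Wedderburn colength and the simple modules\\ of twisted group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a finite group $G$ act on a field $L$ with fixed field $K$, and let $T$ be the integral closure in $L$ of a discrete valuation ring of $K$. We give a short proof, valid in every characteristic, of K\"unzer's formula for the colength of the Wedderburn embedding of $T\wr G$. It consists of one character computation and two Gram determinants. The module that affords this character also yields K\"unzer's formula for the dimension of the center of $T\wr G/\Jac(T\wr G)$, and identifies that dimension with the number of $p'$-classes of an inertia group.
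\end{abstract}

{\footnotesize\tableofcontents}
\setcounter{section}{-1}

\section{Introduction}

\subsection{Outline}

Let $G$ be a finite group acting on a field $L$, with kernel $N$ and fixed field $K$. Write $g=|G|$, $n=|N|$ and $h=[L:K]=g/n$, and suppose that $n\neq 0$ in $K$. The twisted group ring $L\wr G$ is $\bigoplus_{\sigma\in G}\sigma L$, subject to $y\sigma=\sigma y^\sigma$.

Over an algebraic closure of $K$, the regular module of $L\wr G$ is a direct sum of $h$ copies of one module. This module has a basis indexed by $G$, in which its character is seen to be
\[
\theta\Big(\sum_{\sigma\in G}\sigma y_\sigma\Big)\;=\;n\Tr_{L/K}(y_1).
\]
The form $\theta(ab)$ is nondegenerate, and characters vanish on the radical, so the algebra is semisimple. The multiplicities in our module are those in the regular module divided by $h$, and this statement is the Plancherel formula. The colength formula then follows by comparing two block diagonal Gram matrices.

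The same decomposition of the regular module exists over the algebraic closure of the residue field. There it reduces the count of simple modules to a count for an inertia group.

\subsection{Motivation}

The index of one order in another is usually found from their discriminants with respect to the regular trace. The regular trace of $L\wr G$ is $h\theta$, which vanishes if the characteristic of $K$ divides $h$. Much of the work in \cite[\S1.1]{K} is spent on this case. Although the regular \emph{trace} cannot be divided by $h$, the regular \emph{module} always can, and doing so at the outset removes the difficulty.

\subsection{Known Results}

The theorems to be proved are those announced by \textsc{K\"unzer} in \cite[\S0.4]{K}. I know of no other proof of the twisted colength formula or of the modular counting formula.

\begin{itemize}
\item For the colength formula, \cite[\S1.1]{K} proves a Maschke theorem, constructs a separability element, and expresses a bilinear form through two-sided multiplication operators and an element of trace one. The Plancherel formula is obtained by following these operators through chosen maximal subfields, their embeddings into a splitting field, and explicit simple modules. The colength comes from a diagram of lattices and their duals \cite[\S2.2]{K}, after \textsc{Plesken} \cite{P}. We keep the Plancherel formula as the intermediate goal, but need none of these constructions.
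\item The modular count in \cite[\S3.2]{K} adapts \textsc{Brauer}'s commutator method \cite{B}. It uses $p$-power maps modulo commutators and a surjectivity lemma for norm-like maps of finite fields. We replace this by counting the orbits of one $G$-set in two ways. Brauer's untwisted theorem is proved along the way.
\item The dimension of $Z(L\wr G)$ goes back to \textsc{Nakayama} and \textsc{Shoda} \cite{NS}.
\item \textsc{Johnston} and \textsc{Torzewski} \cite[\S5.3]{JT} treat the index of an untwisted group ring in a maximal order, in connection with Jacobinski's conductor formula. \textsc{Gaddis}, \textsc{Kirkman} and \textsc{Moore} \cite[\S5]{GKM} compute discriminants of certain skew group algebras from block trace matrices.
\end{itemize}

\subsection{Results}\label{SecResults}

Let $S$ be a discrete valuation ring with field of fractions $K$, valuation $v$, prime element $\pi$ and residue field $\bar S$. Let $T$ be its integral closure in $L$.

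Let $X_1,\dots,X_k$ represent the simple $L\wr G$-modules, and put
\[
K_i=\End_{L\wr G}X_i,\qquad x_i=\dim_{K_i}X_i,\qquad r_i=[K_i:K],\qquad d_i^2=[K_i:Z(K_i)].
\]
Let $V_i$ be a full $T\wr G$-lattice in $X_i$ that is free over $S_i=\End_{T\wr G}V_i$. As in \cite[\S\S1.1, 2.2]{K}, we use the reduced trace of $K_i$ followed by $\Tr_{Z(K_i)/K}$, and we denote it by $\tr_i:K_i\to K$. Let $T^+$ and $S_i^+$ be the duals of $T$ and $S_i$ for the forms $\Tr_{L/K}(yz)$ and $\tr_i(yz)$. Let $\delta_{T/S}$ and $\delta_{S_i/S}$ be the $S$-lengths of $T^+/T$ and $S_i^+/S_i$.

The main result is the following. Its proof occupies \S\ref{SecPl} and \S\ref{SecCol}.

\medskip\noindent
\textbf{Theorem} (\ref{ThCol}). \emph{The numbers $x_id_i/h$ are integers that are nonzero in $K$, and the cokernel of the Wedderburn embedding $T\wr G\hookrightarrow\prod_i\End_{S_i}V_i$ has $S$-length}
\[
\frac12\Big(g\big(\delta_{T/S}+v(n)h\big)-\sum_{i=1}^k x_i^2\big(\delta_{S_i/S}+v(x_id_i/h)\,r_i\big)\Big).
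\]

Let $t\geq 0$ be minimal with $\pi^tT^+\subseteq T$.

\medskip\noindent
\textbf{Theorem} (\ref{ThBN}). \emph{If $K_i=K$ and $v(x_i/h)=v(n)+t$, then $V_i/\pi V_i$ is simple.}

\medskip
Put $\bar T_0=T/\Jac(T)$. For $\sigma\in G$, let $W_\sigma\subseteq\bar T_0$ be the $\bar S$-span of all $(y^\sigma-y)z$ and $y^\rho-y$, where $y,z\in\bar T_0$ and $\rho\in C_G(\sigma)$. The next result holds even if $n=0$ in $K$.

\medskip\noindent
\textbf{Theorem} (\ref{CorCenter}, \ref{ThCount}).
\begin{itemize}
\item[(i)] \emph{$\dim_KZ(L\wr G)$ is the class number of $N$.}
\item[(ii)] \emph{Let $\bar S$ be perfect of characteristic $p>0$, for instance finite. Then
\[
\dim_{\bar S}Z\big(T\wr G/\Jac(T\wr G)\big)\;=\;\sum_\sigma\dim_{\bar S}\bar T_0/W_\sigma ,
\]
where $\sigma$ runs over representatives of the $p'$-classes of $G$. Both sides equal the number of $p'$-classes of the inertia group in $G$ of a maximal ideal of $T$.}
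\end{itemize}

Two side points in the wording of \cite{K} need adjusting, see (\ref{RemBN}) and (\ref{RemProj}). Neither concerns the main result.

\subsection{Acknowledgements}

The idempotent $e$ of (\ref{LemModule}) is taken from \cite[\S1.1]{K}. There its conjugates serve to show that $h$ divides $x_id_i$, and the trace of the operator $b\mapsto eba$, which is our $\theta(a)$, occurs midway through the proof of the Plancherel formula. The contribution here is to start from the module $eB$ and to deduce everything else from it.

Lemma (\ref{LemMatrix}) is well known; versions appear in \cite[Lemma 4.2]{Bu} and \cite[\S7]{T}. The proof of (\ref{CorCenter}) is essentially the second one in \cite[\S1.4]{K}. The induced function in (\ref{LemBrauer}) comes from the usual proof of Brauer's induction theorem \cite[Ch.~10]{S}.

\subsection{Conventions}

\begin{itemize}
\item[(i)] Modules are finitely generated right modules, and are counted up to isomorphism. Their endomorphism rings act on the left. The $K_i$-linear endomorphisms of $X_i$ act on the right.
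\item[(ii)] $(R)_m$ is the ring of $m\times m$ matrices over $R$, and $\ell$ denotes length over $S$.
\item[(iii)] The \emph{character} of a module over an algebra is its trace function, with values in the ground field.
\item[(iv)] For any commutative ring $C$ acted on by $G$, we define $C\wr G$ in the same way as $L\wr G$. Thus $y^\sigma=\sigma^{-1}y\sigma$ for $y\in C$.
\end{itemize}

\section{Rational}

\subsection{The Plancherel formula}\label{SecPl}

\begin{Lemma}\label{LemModule}
Let $C$ be a finite product of copies of a field $F$, and let $\Omega$ be its set of primitive idempotents. Suppose that $G$ acts on the $F$-algebra $C$, transitively on $\Omega$. Let $B=C\wr G$, and let $e\in\Omega$ have stabilizer $I$. Then $B\cong(eB)^{\oplus|\Omega|}$ as a $B$-module, and the character of $eB$ is
\[
\sum_\sigma\sigma y_\sigma\;\longmapsto\;|I|\Tr_{C/F}(y_1).
\]
\end{Lemma}

\begin{proof}
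We have $B=\bigoplus_{f\in\Omega}fB$, and $e^\sigma B=\sigma^{-1}eB\cong eB$ for $\sigma\in G$.

The module $eB$ has the basis $(e\rho)_{\rho\in G}$. For $\sigma\in G$ and $f\in\Omega$, the element $\sigma f$ sends $e\rho$ to $e\rho\sigma$ if $e^{\rho\sigma}=f$, and to $0$ otherwise. Its trace is therefore $0$ if $\sigma\neq1$, and $|I|$ if $\sigma=1$.
\end{proof}

\begin{Notation}
Let $A=L\wr G$, and define $\theta:A\to K$ by $\theta(a)=n\Tr_{L/K}(y_1)$ for $a=\sum_\sigma\sigma y_\sigma$. Then
\begin{equation}\label{EqCoeff}
\theta(z\sigma^{-1}a)\;=\;n\Tr_{L/K}(zy_\sigma)\qquad(z\in L,\ \sigma\in G).
\end{equation}
Since $n\neq0$ in $K$ and $L/K$ is separable, the bilinear form $\theta(ab)$ is nondegenerate.

Let $F$ be an algebraic closure of $K$, let $B=F\otimes_KA$, and extend $\theta$ linearly to $B$. As $L/K$ is Galois with group $G/N$, the algebra $F\otimes_KL$ is a product of $h$ copies of $F$, which $G$ permutes transitively with stabilizer $N$. So (\ref{LemModule}) says that
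\begin{equation}\label{EqRoot}
B\cong(eB)^{\oplus h},\qquad\text{and $eB$ has character $\theta$.}
\end{equation}
\end{Notation}

\begin{Proposition}[Plancherel formula]\label{PropPl}
We have $A\cong\prod_i\End_{K_i}X_i\cong\prod_i(K_i)_{x_i}$. Let $\chi_i(a)$ be the sum of the values of $\tr_i$ on the diagonal entries of the $i$th component of $a\in A$. Then $m_i:=x_id_i/h$ is an integer that is nonzero in $K$, and
\[
\theta\;=\;\sum_{i=1}^k m_i\chi_i .
\]
\end{Proposition}

\begin{proof}
Being a character, $\theta$ vanishes on the ideal $\Jac(B)$. By nondegeneracy, this ideal is zero. Hence $A$ is semisimple, which gives the product decomposition. Moreover, $F\otimes_KZ(K_i)\subseteq Z(B)$ is reduced, so $Z(K_i)/K$ is separable.

Consequently $F\otimes_KK_i$ is a product of copies of $(F)_{d_i}$, one for each $K$-embedding $Z(K_i)\to F$. By the definition of the reduced trace \cite[\S9]{R}, $\tr_i$ is the sum of their matrix traces. Passing to $x_i\times x_i$ matrices, we see that the simple modules of $F\otimes_K(K_i)_{x_i}$ have dimension $x_id_i$, and that their characters add up to $\chi_i$.

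Each of these modules occurs $x_id_i$ times in the regular module $B$. By \eqref{EqRoot}, it occurs $x_id_i/h$ times in $eB$. Thus $m_i$ is an integer and $\theta=\sum_im_i\chi_i$. If $m_i$ were zero in $K$, then $\theta$ would vanish on the ideal $(K_i)_{x_i}$, contrary to nondegeneracy.
\end{proof}

\subsection{The center of $L\wr G$}

Here $n$ may be zero in $K$. This subsection is not needed for the colength formula.

\begin{Lemma}\label{LemMatrix}
In the situation of (\ref{LemModule}), we have $B\cong(FI)_{|\Omega|}$ as $F$-algebras.
\end{Lemma}

\begin{proof}
The product $e\sigma e$ is $e\sigma$ for $\sigma\in I$, and $0$ otherwise. So $\End_B(eB)=eBe\cong FI$. Now take endomorphism rings in $B\cong(eB)^{\oplus|\Omega|}$.
\end{proof}

\begin{Corollary}\label{CorCenter}
$\dim_KZ(L\wr G)$ is the class number of $N$. If $L\wr G$ is split semisimple over $K$, this is the number of its simple modules.
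\end{Corollary}

\begin{proof}
We have $F\otimes_KZ(L\wr G)\cong Z((FN)_h)\cong Z(FN)$, and the class sums form a basis of $Z(FN)$.
\end{proof}

\section{Locally integral}

\subsection{The Wedderburn colength}\label{SecCol}

\begin{Notation}
Let $U$ be a full $S$-lattice in a $K$-space with a nondegenerate symmetric bilinear form. Let $D(U)$ be the valuation of the determinant of the Gram matrix between any two $S$-bases of $U$. The choice of the two bases does not matter.

By the elementary divisor theorem, the colength of an inclusion of full lattices is the valuation of its determinant. Hence
\begin{equation}\label{EqDisc}
D(U)-D(U')\;=\;2\,\ell(U'/U)\qquad\text{for }U\subseteq U'.
\end{equation}
Likewise, if $U$ lies in its dual $U^+$, then $D(U)=\ell(U^+/U)$, because the Gram matrix represents this inclusion. In particular, $\delta_{T/S}=D(T)$ and $\delta_{S_i/S}=D(S_i)$ for the trace forms of \S\ref{SecResults}.

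Write $\Lambda=T\wr G$ and $\Gamma=\prod_i\End_{S_i}V_i$. An $S_i$-basis of $V_i$ is a $K_i$-basis of $X_i$. Using such bases in (\ref{PropPl}), we have $\Lambda\subseteq\Gamma=\prod_i(S_i)_{x_i}\subseteq A$.
\end{Notation}

\begin{Theorem}\label{ThCol}
We have
\[
2\,\ell(\Gamma/\Lambda)\;=\;g\big(\delta_{T/S}+v(n)h\big)-\sum_{i=1}^kx_i^2\big(\delta_{S_i/S}+v(x_id_i/h)\,r_i\big).
\]
\end{Theorem}

\begin{proof}
We apply \eqref{EqDisc} to the form $\theta(ab)$, which is symmetric since $\theta$ is a character.

Let $(y_j)$ be an $S$-basis of $T$. Pair the bases $(y_j\sigma^{-1})_{\sigma,j}$ and $(\sigma y_j)_{\sigma,j}$ of $\Lambda$. By \eqref{EqCoeff}, the Gram matrix is block diagonal, with $g$ blocks equal to the $h\times h$ matrix $\big(n\Tr_{L/K}(y_jy_l)\big)_{j,l}$. So
\[
D(\Lambda)\;=\;g\big(\delta_{T/S}+v(n)h\big).
\]

Let $(s_j)$ be an $S$-basis of $S_i$, and let $E_{\alpha\beta}$ be the matrix units of $(S_i)_{x_i}$. Pair the bases $(s_jE_{\alpha\beta})_{\alpha,\beta,j}$ and $(s_jE_{\beta\alpha})_{\alpha,\beta,j}$. By (\ref{PropPl}), the Gram matrix is block diagonal, with $x_i^2$ blocks equal to the $r_i\times r_i$ matrix $\big(m_i\tr_i(s_js_l)\big)_{j,l}$. Distinct factors of $\Gamma$ are orthogonal, so
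\[
D(\Gamma)\;=\;\sum_{i=1}^kx_i^2\big(\delta_{S_i/S}+v(m_i)r_i\big).\qedhere
\]
\end{proof}

\subsection{An example}

\begin{Example}\label{ExWild}
Let $S=\mathbf F_2[[\pi]]$ and $T=S[y]$, where $y^2+\pi y+\pi=0$. Let $G=\{1,\sigma\}$ act by $y^\sigma=y+\pi$. The regular trace of $A\cong(K)_2$ is zero. With $V_1=T$, we have $m_1=1$ and $\delta_{T/S}=2$, so (\ref{ThCol}) gives colength $2$. Indeed, in the basis $(1,y)$ of $T$, the operators $1$, $y$, $\sigma-1$ and $(\sigma-1)y$ span the matrices over $S$ whose second row is divisible by $\pi$.
\end{Example}

\section{Modular}

\subsection{Brauer-Nesbitt}

\begin{Theorem}\label{ThBN}
If $K_i=K$ and $v(x_i/h)=v(n)+t$, then $V_i/\pi V_i$ is a simple $\Lambda/\pi\Lambda$-module.
\end{Theorem}

\begin{proof}
Here $S_i=S$ and $m_i=x_i/h$. Let $a=\sum_\sigma\sigma y_\sigma$ lie in the factor $\End_SV_i$ of $\Gamma$. For $z\in T$, the element $z\sigma^{-1}a$ lies in the same factor. By \eqref{EqCoeff} and (\ref{PropPl}),
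\[
n\Tr_{L/K}(zy_\sigma)\;=\;m_i\chi_i(z\sigma^{-1}a)\;\in\;m_iS\;=\;n\pi^tS .
\]
Thus $y_\sigma\in\pi^tT^+\subseteq T$. So $\Lambda$ contains $\End_SV_i$, and therefore induces every $\bar S$-linear endomorphism of $V_i/\pi V_i$.
\end{proof}

\begin{Remark}\label{RemBN}
In \cite{K}, the hypothesis is written $v(x_i)=v(g)+t$. This agrees with ours if $h\neq0$ in $K$. Otherwise both sides are infinite, and $h$ has to be cancelled before valuations are taken. For instance, in (\ref{ExWild}) we have $x_1=g=0$ in $K$, and $T/\pi T$ is not simple.
\end{Remark}

\subsection{Counting simple modules}

\begin{Notation}
From now on, $\bar S$ is perfect of characteristic $p>0$, and $F$ is an algebraic closure of $\bar S$. We allow $n=0$ in $K$. The inertia group of a maximal ideal $\mathfrak q$ of $T$ consists of the $\sigma\in G$ with $y^\sigma-y\in\mathfrak q$ for all $y\in T$.

We use the following facts from ramification theory \cite[I.9.1, I.9.4]{N}. The group $G$ is transitive on the maximal ideals $\mathfrak q$ of $T$. Each $T/\mathfrak q$ is normal over $\bar S$, and all its $\bar S$-automorphisms are induced by the stabilizer of $\mathfrak q$. It follows that $G$ is transitive on the $\bar S$-algebra homomorphisms $\bar T_0\to F$, and that the stabilizers are the inertia groups.
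\end{Notation}

\begin{Lemma}[Brauer]\label{LemBrauer}
For a finite group $I$, the number of simple $FI$-modules is the number of $p'$-classes of $I$.
\end{Lemma}

\begin{proof}
Let $\mathcal R$ be the $F$-span of the characters $I\to F$ of all $FI$-modules. The characters of the simple modules $Y$ span $\mathcal R$. They are linearly independent, since $FI$ maps onto $\prod_Y\End_FY$. We show that restriction is an isomorphism from $\mathcal R$ to the space of class functions on the $p'$-elements.

If $\sigma$ is the $p'$-part of $\tau\in I$, then $\tau-\sigma$ is nilpotent in $FI$. So every character takes the same value on $\tau$ and $\sigma$, and restriction is injective.

Given a $p'$-element $\sigma$, let $P$ be a Sylow $p$-subgroup of $C_I(\sigma)$, and let $E=\langle\sigma\rangle\times P$. The indicator function $\psi$ of $\sigma P$ in $E$ is a linear combination of linear characters, because $E/P$ is cyclic of order prime to $p$. Extend $\psi$ by zero to $I$. The induced function
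\[
\tau\;\longmapsto\;\sum_{\rho E\in I/E}\psi(\rho^{-1}\tau\rho)
\]
then lies in $\mathcal R$. The only $p'$-element of $\sigma P$ is $\sigma$. Hence this function vanishes on the $p'$-elements not conjugate to $\sigma$, and its value at $\sigma$ is $[C_I(\sigma):E]$, which is nonzero in $F$. So restriction is surjective.
\end{proof}

\begin{Theorem}\label{ThCount}
Let $z$ be the number of $p'$-classes of an inertia group $I\leq G$. Then
\[
\dim_{\bar S}Z(\Lambda/\Jac(\Lambda))\;=\;z\;=\;\sum_\sigma\dim_{\bar S}\bar T_0/W_\sigma ,
\]
where $\sigma$ runs over representatives of the $p'$-classes of $G$. In particular, if $\Lambda/\Jac(\Lambda)$ is split over $\bar S$, then $\Lambda$ has exactly $z$ simple modules.
\end{Theorem}

\begin{proof}
Since $\bar S$ is perfect, $C=F\otimes_{\bar S}\bar T_0$ is a product of copies of $F$, indexed by the $\bar S$-algebra homomorphisms $\bar T_0\to F$. So $G$ is transitive on the set $\Omega$ of primitive idempotents of $C$, with stabilizer $I$. By (\ref{LemMatrix}) and (\ref{LemBrauer}), the algebra $C\wr G$ has $z$ simple modules.

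The ideal $\Jac(T)\Lambda$ is nilpotent modulo $\pi\Lambda\subseteq\Jac(\Lambda)$. Hence $\Lambda/\Jac(\Lambda)$ is the quotient of $\bar T_0\wr G$ by its radical. As $\bar S$ is perfect, it stays semisimple on extending scalars to $F$, and so becomes $C\wr G/\Jac(C\wr G)$. This is a product of $z$ matrix rings over $F$, which proves the first equality.

By multilinearity, $F\otimes_{\bar S}W_\sigma$ is spanned by the elements $(f^\sigma-f)f'$ and $f^\rho-f$, where $f,f'\in\Omega$ and $\rho\in C_G(\sigma)$. Those of the first kind span the same space as the idempotents moved by $\sigma$: they lie in that space, and $(f^\sigma-f)f=-f$ if $f^\sigma\neq f$. Those of the second kind identify the members of each $C_G(\sigma)$-orbit. Thus $\dim_{\bar S}\bar T_0/W_\sigma$ is the number of $C_G(\sigma)$-orbits on the fixed points of $\sigma$ in $\Omega$.

Now let $G$ act by simultaneous conjugation on
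\[
\{(\sigma,f)\in G\times\Omega\;|\;\sigma\text{ is a $p'$-element and }f^\sigma=f\}.
\]
Counting the orbits by the first coordinate gives $\sum_\sigma\dim_{\bar S}\bar T_0/W_\sigma$. Counting them by the second gives $z$.
\end{proof}

\begin{Remark}\label{RemProj}
If $S$ is complete, idempotents lift from $\Lambda/\Jac(\Lambda)$, so $\Lambda$ has as many indecomposable projective modules as simple ones. In \cite[\S\S0.4, 3.2]{K}, this consequence is stated in the split case without completeness, but some further hypothesis is needed. Let $G$ have order $3$ and act trivially on $S=T=\mathbf Z_{(7)}$. Then $\Lambda/\Jac(\Lambda)\cong\mathbf F_7^3$ is split, with three simple modules. But $\Lambda\cong S\times S[\zeta_3]$ is a product of two principal ideal domains, and has two indecomposable projective modules.
\end{Remark}

\subsection{An example}

\begin{Example}
In \cite[\S3.3]{K}, the symmetric group of degree $4$ acts on a sextic number field, with the Klein four group as kernel. The primes $2$ and $3$ are unramified, so their inertia group is that kernel, and $z=1$ and $z=4$ respectively. The prime $31$ has ramification index $2$, so its inertia group is dihedral of order $8$, and $z=5$. These are the values found there by computing each $W_\sigma$.
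\end{Example}

\end{document}
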